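\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PH}{\mathbb{P}^+_{n,\ell}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\lh}{\bm{\lambda}}
\newcommand{\tlh}{\tilde{\bm{\lambda}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pto}{\xrightarrow{p}}

\title{A short proof of the limit shape theorem\\ for the Plancherel--Hurwitz measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Plancherel--Hurwitz measure reweights the Plancherel measure on partitions of $n$ by the $\ell$th power of the sum of contents. Chapuy, Louf and Walsh proved that when $\ell$ is proportional to $n$, the first part is equivalent to $2\ell/\log n$, the other parts form the Vershik--Kerov--Logan--Shepp shape, and the second part and the number of parts are both equivalent to $2\sqrt n$.

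We give a short proof of the whole theorem. One elementary estimate locates the first part and shows that the second is of smaller order. The Cauchy--Schwarz inequality then shows that the other parts avoid every event of stretched exponentially small Plancherel probability. The exponential moment needed for this step is read off from the RSK correspondence.
\end{abstract}

\noindent\emph{Keywords:} random partitions, limit shapes, Hurwitz numbers, RSK correspondence, $z$-measures.

\section{Introduction and main results}

\subsection{The Plancherel measure and its Hurwitz deformation}

For a partition $\lambda\vdash n$, write $f_\lambda$ for the number of standard Young tableaux of shape $\lambda$. The Robinson--Schensted--Knuth (RSK) correspondence shows that the weights $\Pl_n(\lambda):=f_\lambda^2/n!$ add up to one. They form the \emph{Plancherel measure}. By the theorem of Logan and Shepp~\cite{LS} and Vershik and Kerov~\cite{VK77}, the rescaled profile $\psi_\lambda$ of a large Plancherel partition (see Section~\ref{sec:defs}) is close to the \emph{VKLS curve}
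\[
\Omega(x):=\begin{cases}\frac2\pi\big(x\arcsin\frac x2+\sqrt{4-x^2}\big),&|x|\le2,\\ |x|,&|x|>2.\end{cases}
\]

Now let $\ell>0$ be even, and let $H_{n,\ell}$ count the $\ell$-tuples of transpositions in $\mathfrak S_n$ whose product is the identity. If $C_\lambda$ denotes the sum of the contents of the boxes of $\lambda$, Frobenius's formula reads $H_{n,\ell}=\sum_{\lambda\vdash n}\Pl_n(\lambda)C_\lambda^\ell$. Chapuy, Louf and Walsh~\cite{CLW} turned the terms of this sum into a probability measure. Conjugation changes the sign of $C_\lambda$, so it is enough to study half of the terms.

\begin{definition}[Main object]
The positive half of the Plancherel--Hurwitz measure is defined on partitions $\lambda\vdash n$ with $C_\lambda>0$ by
\[
\PH(\lambda):=\frac{w(\lambda)}{Z},\qquad w(\lambda):=\frac{f_\lambda^2}{n!}\,C_\lambda^\ell,\qquad Z:=\sum_{\lambda\vdash n,\ C_\lambda>0}w(\lambda)=\frac{H_{n,\ell}}2.
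\]
\end{definition}

The regime of~\cite{CLW} is $\ell\sim2\theta n$ with $\theta>0$ fixed. Our argument only uses the weaker assumption
\begin{equation}\label{eq:regime}
\ell=n^{1+o(1)}\quad\text{and}\quad \ell=o(n\log n),
\end{equation}
so we state their main theorem in this generality. Bold letters stand for random partitions.

\begin{theorem}[Main result, due to~\cite{CLW} for $\ell\sim2\theta n$]\label{thm:main}
Let $\ell=\ell(n)$ be even and satisfy~\eqref{eq:regime}. Let $\lh$ have law $\PH$, and put $\tlh:=(\lh_2,\lh_3,\dots)$. As $n\to\infty$:
\begin{enumerate}
\item[(i)] $\lh_1\big(\frac{2\ell}{\log n}\big)^{-1}\pto1$;
\item[(ii)] $\sup_x|\psi_{\tlh}(x)-\Omega(x)|\pto0$;
\item[(iii)] $\lh_2/\sqrt n\pto2$ and $\ell(\lh)/\sqrt n\pto2$, where $\ell(\lh)$ is the number of parts of $\lh$.
\end{enumerate}
\end{theorem}

We obtain (ii) and (iii) together, from a statement which does not mention shapes at all.

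\begin{theorem}[Transfer of rare events]\label{thm:transfer}
Let $\gamma>0$, and let $\B$ be a set of partitions such that $\Pl_m(\B)\le\exp(-m^\gamma)$ for all large $m$. Under the assumptions of Theorem~\ref{thm:main}, $\PH(\tlh\in\B)\to0$.
\end{theorem}

The idea is as follows. Once the first part is fixed near $2\ell/\log n$, the factor $C_\lambda^\ell$ acts on the remaining partition $\mu$ as a tilt $e^{tC_\mu}$, with $t=n^{-1+o(1)}$. The Plancherel second moment of this tilt is huge, but only because of partitions with a very long row. As soon as $\mu_1$ is at most a small constant times $\lambda_1$, the second moment is too small to compete with $\exp(-m^\gamma)$. That much control on $\mu_1$ comes with the proof of (i).

\subsection{Hurwitz numbers, random walks, and earlier work}

Up to the factor $\binom n2^\ell$, the unconnected Hurwitz number $H_{n,\ell}$ is a return probability of the random transposition walk. The analysis of this walk through partitions goes back to Diaconis and Shahshahani~\cite{DS}, who considered $\ell$ of order $n\log n$. Louf and Teyssier~\cite{LT} recently used it to estimate double Hurwitz numbers in very high genus. In our regime, the proof of (i) also recovers the following estimate, proved in~\cite{CLW} for linear $\ell$.

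\begin{corr}[Unconnected Hurwitz numbers]\label{cor:H}
For even $\ell$ satisfying~\eqref{eq:regime},
\[
H_{n,\ell}=\Big(\frac{\ell}{\log n}\Big)^{2\ell}\exp\big[(\log2-2)\ell+o(\ell)\big].
\]
\end{corr}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one, and we keep two of its ideas. The first is to separate long rows from short ones and take a union bound~\cite[Section~3]{CLW}. The second is to remove the first row and compare what is left with a Plancherel partition~\cite[Section~4.2]{CLW}.

Most of the work in~\cite{CLW} lies between these two steps, because the comparison is made only after $\tlh$ has been confined to a box of side $O(\sqrt n)$. A redistribution operation on tableaux gives $\lh_2\le n^{0.99}$, and a further argument gives the same bound for $\ell(\lh)$. Two-sided estimates relating the models of sizes $n$ and $n-1$ improve both bounds to $(e+o(1))\sqrt n$. Finally, the tilt is controlled inside this box by a Fourier-analytic deviation bound for $C_\mu$. We need none of these four steps. They are replaced by the moment bound of Lemma~\ref{lem:moment}, which is effective under the sole condition $\lambda_2=o(\lambda_1)$ and asks nothing about the number of parts.

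That lemma combines two known ingredients: the normalisation of the $z$-measures of Kerov, Olshanski and Vershik~\cite{KOV,BO}, and the bound of an exponential by a quadratic polynomial, as in Bennett's inequality~\cite{Bennett}. It could also be derived from Kerov's growth process, along which the content-sum is a martingale with explicit conditional variances; see Fulman~\cite{Fulman}.

\subsection{Open questions and perspectives}

Theorem~\ref{thm:transfer} concerns rare events only, so it does not decide whether $\lh_2$ has Tracy--Widom fluctuations. Nor do we treat $\ell=n^\alpha$ with $\alpha<1$ fixed, a range which is part of a question raised in~\cite{CLW}.

\subsection{Plan of the paper}

Section~\ref{sec:plancherel} deals with the Plancherel measure alone. It recalls the classical deviation bounds and proves the moment bound. Section~\ref{sec:macro} proves Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:H}. Section~\ref{sec:micro} proves Theorem~\ref{thm:transfer}, and then Theorem~\ref{thm:main}(ii) and (iii).

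\section{Partitions and the Plancherel measure}\label{sec:plancherel}

\subsection{Preliminary definitions}\label{sec:defs}

We identify $\mu\vdash m$ with its set of boxes $\{(i,j):1\le j\le\mu_i\}$. Its conjugate is $\mu'$, so $\mu$ has $\mu'_1$ parts. For $L\ge\mu_1$ we write $L\sqcup\mu:=(L,\mu_1,\mu_2,\dots)$. There are $e^{O(\sqrt m)}$ partitions of $m$.

The box $\square=(i,j)$ has content $c(\square):=j-i$. The content-sum and the hook-length formula are
\[
C_\mu:=\sum_{\square\in\mu}c(\square)\le\frac12\sum_i\mu_i^2,\qquad
f_\mu=\frac{m!}{\prod_{(i,j)\in\mu}(\mu_i-j+\mu'_j-i+1)}.
\]
We have $f_{\mu'}=f_\mu$ and $C_{\mu'}=-C_\mu$. In particular $\Pl_m(C_\mu\ge0)\ge\frac12$.

Draw the box $(i,j)$ as the square $[i-1,i]\times[j-1,j]$ and apply the map $(u,v)\mapsto(v-u,v+u)/\sqrt m$. The upper boundary of the image, continued by $|x|$, is the graph of the \emph{rescaled profile} $\psi_\mu$. This function is $1$-Lipschitz, and
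\begin{equation}\label{eq:support}
\psi_\mu(x)=|x|\qquad\text{if }x\ge\mu_1/\sqrt m\text{ or }x\le-\mu'_1/\sqrt m.
\end{equation}
The function $\Omega$ is also $1$-Lipschitz, and $\Omega(x)>|x|$ for $|x|<2$.

\subsection{Deviation bounds from the classical case}

For $0<\eps<1$, let $\B_\eps$ be the set of nonempty partitions $\mu$ such that
\[
\max(\mu_1,\mu'_1)>(2+\eps)\sqrt{|\mu|}\qquad\text{or}\qquad\sup_x|\psi_\mu(x)-\Omega(x)|>\eps.
\]

\begin{prop}[VKLS theorem with a rate]\label{prop:vkls}
There is $b=b(\eps)>0$ such that $\Pl_m(\B_\eps)\le e^{-b\sqrt m}$ for all large $m$.
\end{prop}

This is well known, and the same classical estimates are used in~\cite{CLW}. See~\cite{Kim,DZ} for the first row, and~\cite{VK85} or~\cite[Chapter~1]{Romik} for the profile. For completeness we derive it from the hook integral estimate of Vershik and Kerov: uniformly over $\mu\vdash m$, with $g:=\psi_\mu-\Omega$,
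\begin{equation}\label{eq:VK}
\Pl_m(\mu)\le\exp\bigg[-\frac m8\iint_{\mathbb R^2}\Big(\frac{g(x)-g(y)}{x-y}\Big)^2dx\,dy+o(\sqrt m)\bigg].
\end{equation}
This is their variational formula~\cite{VK85}, as stated in~\cite[formula~(2)]{Bufetov}, with two nonnegative terms dropped.

\begin{proof}
\emph{First row and column.} We apply the argument of~\cite{VK85} for the mean of $\mu_1$ to $G_m:=\sum_{\mu\vdash m}\Pl_m(\mu)e^{s\mu_1}$, where $s>0$. Give weight $f_\mu f_\nu/m!$ to each pair in which $\nu\vdash m$ is obtained by adding a box to $\mu$. By the branching rules $\sum_\nu f_\nu=mf_\mu$ and $\sum_\mu f_\mu=f_\nu$, this is a coupling of $\Pl_{m-1}$ and $\Pl_m$. The first part grows only when $\nu=\mu^+:=(\mu_1+1,\mu_2,\dots)$. Hence, by Cauchy--Schwarz,
\[
0\le G_m-G_{m-1}=\frac{e^s-1}{\sqrt m}\sum_{\mu\vdash m-1}e^{s\mu_1}\sqrt{\Pl_{m-1}(\mu)\Pl_m(\mu^+)}\le\frac{2\sinh(s/2)}{\sqrt m}\sqrt{G_{m-1}G_m}.
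\]
Since $\log r\le(r-1)/\sqrt r$ for $r\ge1$, we get $\log(G_m/G_{m-1})\le2\sinh(s/2)/\sqrt m$, and so $\log G_m\le4\sqrt m\sinh(s/2)$. Choose $s$ so small that $4\sinh(s/2)<(2+\eps)s$. By Markov's inequality, $\Pl_m(\mu_1>(2+\eps)\sqrt m)$ is exponentially small in $\sqrt m$. The same holds for $\mu'_1$ by conjugation.

\emph{Profile.} For any other $\mu\vdash m$ in $\B_\eps$, the function $g$ is $2$-Lipschitz, vanishes outside $[-3,3]$, and satisfies $\sup|g|>\eps$. Thus $\int g^2\ge\eps^3/3$. The region $|x|<3<y$ then contributes $\int_{-3}^3\frac{g(x)^2}{3-x}\,dx\ge\eps^3/18$ to the integral in~\eqref{eq:VK}. There are $e^{O(\sqrt m)}$ such partitions at most, so their total probability is exponentially small in $m$.
\end{proof}

\subsection{An exponential moment for the sum of contents}

\begin{lemma}[Moment bound]\label{lem:moment}
For all $m\ge1$, $s>0$ and $K\ge0$,
\[
\sum_{\mu\vdash m,\ \mu_1\le K}\Pl_m(\mu)\,e^{sC_\mu}\le\exp\Big[\frac{m^2s^2}{4}\,e^{sK}\Big].
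\]
\end{lemma}

\begin{proof}
We use the classical identity
\begin{equation}\label{eq:cauchy}
\sum_{\mu\vdash m}\Pl_m(\mu)\prod_{\square\in\mu}\big(z+c(\square)\big)\big(z'+c(\square)\big)=\prod_{k=0}^{m-1}(zz'+k),\qquad z,z'\in\mathbb C.
\end{equation}
Both sides are polynomials, so it is enough to check it for positive integers $z,z'$. By the hook-content formula, there are $\frac{f_\mu}{m!}\prod_{\square}(z+c(\square))$ semistandard tableaux of shape $\mu$ with entries at most $z$. By RSK, the left side divided by $m!$ therefore counts the $z\times z'$ matrices of nonnegative integers with sum $m$ (see~\cite[Sections~7.11 and~7.21]{Stanley}). There are $\binom{zz'+m-1}{m}$ of these, which gives~\eqref{eq:cauchy}.

Now put $\beta:=\frac12s^2e^{sK}$ and $q(c):=1+sc+\beta c^2$. Taylor's formula gives $e^{sc}\le q(c)$ for all real $c\le K$, and $q$ is positive on $\mathbb R$ because $s^2<4\beta$. Write $q(c)=\beta(z+c)(z'+c)$, so that $zz'=1/\beta$. If $\mu_1\le K$, every content of $\mu$ is at most $K$. Hence, by~\eqref{eq:cauchy},
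\[
\sum_{\mu\vdash m,\ \mu_1\le K}\Pl_m(\mu)\,e^{sC_\mu}\le\sum_{\mu\vdash m}\Pl_m(\mu)\prod_{\square\in\mu}q(c(\square))=\prod_{k=0}^{m-1}(1+k\beta)\le e^{\beta m^2/2}.\qedhere
\]
\end{proof}

\section{Proofs: Macroscopic features}\label{sec:macro}

\subsection{Notation}

From here on we assume~\eqref{eq:regime} and take $n$ large. We set $a:=2\ell/\log n$, so that
\[
a=n^{1-o(1)},\qquad a=o(n),\qquad n^a=e^{2\ell}.
\]
To an integer $L\in[a/2,2a]$ we attach the quantities
\[
m:=n-L,\qquad A_L:=\binom L2-m,\qquad t_L:=\frac{\ell}{A_L},\qquad W_L:=\binom nL\frac{A_L^\ell}{L!}.
\]
All estimates below are uniform in $L$. We have $m\sim n$ and $A_L\sim L^2/2$, and therefore
\begin{equation}\label{eq:t}
0<t_L\le\frac{5\log n}{a}.
\end{equation}

\subsection{Removing the first row, and a lower bound on \texorpdfstring{$Z$}{Z}}

\begin{lemma}[Comparison with the Plancherel measure]\label{lem:row}
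Let $L\in[a/2,2a]$ be an integer. Then $Z\ge\frac13e^{-8n/a}\,W_L$, and for every $\mu\vdash m$ with $\mu_1\le L$,
\begin{equation}\label{eq:tilt}
\PH(L\sqcup\mu)\le3e^{8n/a}\,e^{t_LC_\mu}\,\Pl_m(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=L\sqcup\mu$. Inside $\lambda$, each box of $\mu$ keeps its hook length and has its content lowered by one. The hook lengths in the first row are $L-j+1+\mu'_j$. Thus
\[
C_\lambda=A_L+C_\mu,\qquad f_\lambda=\binom nLf_\mu\,\rho,\qquad\text{where }\rho:=\prod_{j=1}^{\mu_1}\Big(1+\frac{\mu'_j}{L-j+1}\Big)^{-1}\le1.
\]
If $C_\lambda>0$, this gives
\begin{equation}\label{eq:exact}
w(\lambda)=W_L\,\rho^2\Big(1+\frac{C_\mu}{A_L}\Big)^{\ell}\Pl_m(\mu).
\end{equation}

If $\mu_1\le L/2$, then $\rho\ge\exp(-\frac2L\sum_j\mu'_j)\ge e^{-4n/a}$. By Proposition~\ref{prop:vkls}, the partitions with $\mu_1\le L/2$ and $C_\mu\ge0$ have Plancherel probability at least $\frac12-o(1)\ge\frac13$. Summing~\eqref{eq:exact} over them gives the bound on $Z$.

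If $C_\lambda>0$, then $0<1+C_\mu/A_L\le e^{C_\mu/A_L}$, and dividing~\eqref{eq:exact} by $Z$ gives~\eqref{eq:tilt}. Otherwise the left side of~\eqref{eq:tilt} is zero.
\end{proof}

Take $L=\lfloor a\rfloor$. Then $L!\le n^a=e^{2\ell}$, so $W_L\ge(A_L/e^2)^\ell$. Since $n/a=o(\ell)$, the lemma yields
\begin{equation}\label{eq:Z}
Z^{1/\ell}\ge(1-o(1))\frac{a^2}{2e^2}.
\end{equation}

\subsection{The first two parts, and the estimate for \texorpdfstring{$H_{n,\ell}$}{H}}

The next statement contains Theorem~\ref{thm:main}(i).

\begin{prop}[A single long row]\label{prop:macro}
We have $\lh_1/a\pto1$ and $\lh_2/a\pto0$.
\end{prop}

\begin{proof}
Set $T:=a^2/(n\log n)$. Then $T=o(a)$, and $T^2/(e^2n)=n^{1-\eta}$ for some $\eta=\eta(n)\to0$. Given $\lambda\vdash n$ with $C_\lambda>0$, let $\lambda_1,\dots,\lambda_p$ be its parts larger than $T$ (possibly none). Let $M$ be their sum, and let $\nu\vdash n-M$ consist of the other parts. Put
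\[
x:=\frac{\min(\lambda_1,M)}a,\qquad y:=\frac Ma,\qquad\text{so that }0\le x\le y.
\]

A standard tableau of shape $\lambda$ is determined by the sets of entries in each of its first $p$ rows, together with a standard tableau of shape $\nu$. Using $f_\nu^2\le(n-M)!$ and $\lambda_i!\ge(T/e)^{\lambda_i}$ for $i\le p$, we find
\[
\frac{f_\lambda^2}{n!}\le\frac{n!}{(n-M)!\prod_{i\le p}(\lambda_i!)^2}\le\Big(\frac{e^2n}{T^2}\Big)^M=e^{-2(1-\eta)y\ell}.
\]
For the content-sum we have
\[
2C_\lambda\le\sum_i\lambda_i^2\le\lambda_1M+Tn=a^2\Big(xy+\frac1{\log n}\Big).
\]
Together these give
\begin{equation}\label{eq:w}
w(\lambda)^{1/\ell}\le\frac{a^2}{2e^2}\Big(xy+\frac1{\log n}\Big)e^{2-2(1-\eta)y}=\frac{a^2}{2e^2}\big(F(x,y)+o(1)\big),
\end{equation}
where $F(x,y):=xy\,e^{2-2y}$. The $o(1)$ is uniform on $\{0\le x\le y\}$: this is clear on bounded sets, and for large $n$ the error is at most $(y^2+1)e^{2-y}$ everywhere.

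On this domain $F(x,y)\le(ye^{1-y})^2\le1$. Moreover $F=1$ only at $(1,1)$, and $F\to0$ as $y\to\infty$. So outside any fixed neighbourhood of $(1,1)$ we have $F\le\kappa$ for some $\kappa<1$, and there $\PH(\lambda)\le(\kappa+o(1))^\ell$ by~\eqref{eq:Z} and~\eqref{eq:w}. There are only $e^{O(\sqrt n)}=e^{o(\ell)}$ partitions of $n$, so $(x,y)\pto(1,1)$ under $\PH$.

When $y>0$ we have $\lambda_1=ax$ and $\lambda_2\le\max(T,a(y-x))$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
By~\eqref{eq:w} and $F\le1$, each of the $e^{o(\ell)}$ terms of $Z$ is at most $(a^2/2e^2)^\ell e^{o(\ell)}$. With~\eqref{eq:Z}, this gives $H_{n,\ell}=2Z=(a^2/2e^2)^\ell e^{o(\ell)}$, which is the stated formula.
\end{proof}

\section{Proofs: Microscopic features}\label{sec:micro}

\subsection{Transfer of rare events}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $K:=\gamma a/20$ and fix an integer $L\in[a/2,2a]$. By~\eqref{eq:t} we have $mt_L\le n^{o(1)}$ and $e^{2t_LK}\le n^{\gamma/2}$. Lemma~\ref{lem:moment} with $s=2t_L$ therefore gives
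\[
\sum_{\mu\vdash m,\ \mu_1\le K}\Pl_m(\mu)\,e^{2t_LC_\mu}\le\exp\big[n^{\gamma/2+o(1)}\big].
\]
By~\eqref{eq:tilt} and the Cauchy--Schwarz inequality,
\begin{align*}
\PH\big(\lh_1=L,\ \lh_2\le K,\ \tlh\in\B\big)
&\le3e^{8n/a}\sum_{\substack{\mu\vdash m,\ \mu_1\le K\\ \mu\in\B}}\Pl_m(\mu)\,e^{t_LC_\mu}\\
&\le3e^{8n/a}\exp\big[n^{\gamma/2+o(1)}\big]\,\Pl_m(\B)^{1/2}.
\end{align*}
Since $n/a=n^{o(1)}$ and $m\sim n$, this is at most $\exp(-n^\gamma/3)$ for large $n$, uniformly in $L$. Summing over $L$, we obtain
\[
\PH(\tlh\in\B)\le n\exp(-n^\gamma/3)+\PH\big(\lh_1\notin[a/2,2a]\text{ or }\lh_2>K\big).
\]
The last term tends to zero by Proposition~\ref{prop:macro}.
\end{proof}

\subsection{Limit shape and bounding box}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (ii) and (iii)]
By Proposition~\ref{prop:vkls}, Theorem~\ref{thm:transfer} applies to each set $\B_\eps$ with $\gamma=1/3$. Hence, for every $\eps\in(0,1)$, with probability tending to one,
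\[
\sup_x|\psi_{\tlh}(x)-\Omega(x)|\le\eps\qquad\text{and}\qquad\max\big(\lh_2,\ell(\lh)-1\big)\le(2+\eps)\sqrt n.
\]
This proves (ii) and the upper bounds in (iii).

By part (i), $r:=(|\tlh|/n)^{1/2}\pto1$. In particular (ii) also holds if the profile is rescaled by $\sqrt n$ instead of $|\tlh|^{1/2}$. Indeed, this replaces $\psi_{\tlh}(x)$ by $r\psi_{\tlh}(x/r)$, and $r\Omega(x/r)\to\Omega(x)$ uniformly as $r\to1$.

For the lower bounds, fix $0<u<2$. If $\min(\lh_2,\ell(\lh)-1)\le ur\sqrt n$, then by~\eqref{eq:support} the profile $\psi_{\tlh}$ takes the value $u$ at one of the points $\pm u$. Its distance from $\Omega$ is then at least $\Omega(u)-u>0$, and by (ii) the probability of this tends to zero. Since $r\pto1$ and $u<2$ is arbitrary, (iii) follows.
\end{proof}

\end{document}
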